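\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Enc}{\operatorname{Enc}}

\title{Submodular Sparsifiers Within a Doubly Logarithmic Factor of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparsifier of a sum of non-negative submodular functions on $n$ elements keeps a few summands, with new weights, and preserves every value of the sum within a factor $1\pm\epsilon$. For arbitrary summands, the best known size bound is $O(n^2\log n/\epsilon^2)$. We improve it to $O(n^2(\log\log n)^2/\epsilon^2)$, against a lower bound of $\Omega(n^2/\epsilon^2)$. The proof uses linear programming duality to turn sparsification into a compression problem for measures on sets. The same method gives the optimal size $O(n/\epsilon^2)$ for all monotone subadditive functions. Both results concern existence: the construction takes exponential time.
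\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements. A function $f\colon 2^E\to\R_+$ is \emph{submodular} when
\[
 f(S\cup T)+f(S\cap T)\le f(S)+f(T)\qquad\forall S,T\subseteq E.
\]
Objectives built from data are often \emph{decomposable}: they have the form $F=\sum_{i=1}^N f_i$, with one submodular summand for each data point, and $N$ can be far larger than $n$.

\begin{example}[A representative committee]
Each of $N$ agents assigns a utility $f_i(S)\ge0$ to every set $S$ of public projects. Since projects have costs, the utilities need not be monotone. We would like a small weighted committee whose total utility is close to that of the whole population for every $S$.
\end{example}

Rafiey and Yoshida~\cite{RY} asked how many summands must be kept. Their main theorem gives the bound $O(B_{\max}n^2/\epsilon^2)$, where $B_{\max}$ is the largest number of vertices of the base polytope of a summand. Kenneth and Krauthgamer~\cite{KK} obtained $O(n^3/\epsilon^2)$, and Bao, Cai, Chen, He and Zhang~\cite{Bao} recently reached $O(n^2\log n/\epsilon^2)$. All three papers sample the summands independently. For symmetric or monotone summands, the logarithmic loss of sampling has been removed by convex geometry~\cite{RR,Basu}. That approach needs seminorms, which general submodular functions do not provide. In this paper we reduce the loss in the general case from $\log n$ to $(\log\log n)^2$.

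\subsection{Our contributions}

\paragraph{General setting.} The main result assumes neither monotonicity nor symmetry.

\begin{theorem}\label{thm:main}
Suppose that $f_1,\dots,f_N$ are non-negative submodular functions on a set $E$ of $n\ge3$ elements, with sum $F$, and let $\epsilon\in(0,1)$. Then some $w\in\R_+^N$ with support of size $O\big(n^2(\log\log n)^2/\epsilon^2\big)$ gives a function $F'=\sum_i w_if_i$ satisfying
\begin{equation}\label{eq:sparsifier}
 (1-\epsilon)F'(S)\le F(S)\le(1+\epsilon)F'(S)\qquad\forall S\subseteq E.
\end{equation}
\end{theorem}

\begin{remark}[Tightness]\label{rem:tight}
For $n^{-1/2}\le\epsilon\le1/72$, some instances require support of size $\Omega(n^2/\epsilon^2)$; see Section~\ref{sec:lower}. In this range only the factor $(\log\log n)^2$ can be improved. We do not know whether it is needed.
\end{remark}

\paragraph{Beyond submodularity.} A function is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. A simple case of our method gives the following.

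\begin{theorem}\label{thm:subadd}
If the $f_i$ are monotone and subadditive with $f_i(\emptyset)=0$, then \eqref{eq:sparsifier} can be achieved with support of size $O(n/\epsilon^2)$.
\end{theorem}

This bound is optimal in the range of Remark~\ref{rem:tight}. For monotone submodular functions it already follows from~\cite{Basu,KPS}. A subadditive function, however, need not be the restriction of a seminorm to $\{0,1\}^E$, as $\lceil|S|/2\rceil$ on three elements shows.

\paragraph{Running time.} Our construction solves linear programs of exponential size. For general summands, \cite{Bao} remains the best bound known to be achievable in polynomial time.

\subsection{Related work}

Cut sparsifiers of graphs were introduced by Bencz\'ur and Karger~\cite{BK}, and Batson, Spielman and Srivastava~\cite{BSS} attained the optimal size $O(n/\epsilon^2)$. Jambulapati, Lee, Liu and Sidford~\cite{JLLS} proved nearly linear bounds for sums of seminorms, and hence for symmetric submodular functions. Khanna, Putterman and Sudan~\cite{KPS} reduced the monotone case to the symmetric one. Extending the volume argument of Reis and Rothvoss~\cite{RR}, Basu et al.~\cite{Basu} obtained $O(n/\epsilon^2)$ for seminorms.

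Directed hypergraphs need $\Omega(n^2/\epsilon)$ hyperedges~\cite{OST}. They can be lifted to undirected hypergraphs by mapping $S$ to the set of pairs $S\times(E\setminus S)$~\cite{KPS}, so \cite{Basu} applies to them. This lifting fails for general submodular functions, which need not be subadditive as functions of pairs. For instance, the rank of a submatrix defines a submodular function, and a matrix of high rank can be covered by a few submatrices of low rank~\cite{Raz}.

Several of our tools come from earlier work. The function $h(A,B)$ of Section~\ref{sec:pre} is the block min-cut function of~\cite{Bao}, which extends the pairwise cuts of~\cite{KK}. Our sets $L_b$ are a smoothed variant of the single-terminal decompositions in~\cite{Bao}. The iterated partial coloring follows~\cite{RR}, and optimizing in a random direction to find a partial coloring is an idea of Eldan and Singh~\cite{ES}. We also borrow from multilevel Monte Carlo~\cite{Giles}, Bloom filters~\cite{Bloom} and the container method~\cite{KW}. What is new here is the reduction to compressing a measure, together with the two compression schemes.

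\section{Preliminaries}\label{sec:pre}

We write $u_+=\max\{u,0\}$ and $\alpha(S)=\sum_{a\in S}\alpha(a)$, and we omit braces around singletons. Logarithms are natural and all implied constants are absolute. A \emph{level} is a number $t=2^j$ with $j\in\mathbb Z$, and sums over $t$ range over levels. For $v\ge0$,
\begin{equation}\label{eq:dyadic}
 \sum_{t\le v}t\le2v,\qquad \sum_{t>v}v^2/t\le2v.
\end{equation}

\paragraph{Polymatroids.} Let $g$ be monotone and submodular on $A$, with $g(\emptyset)=0$. For $\alpha\in\R_+^A$, write $\alpha\preceq g$ if $\alpha(A')\le g(A')$ for all $A'\subseteq A$. Such an $\alpha$ is a \emph{base} if $\alpha(A)=g(A)$. We use two results of Edmonds~\cite{Edm}. First, for each ordering of $A$ the \emph{greedy vector} $a\mapsto g(A_{\le a})-g(A_{<a})$ is a base, and every $\alpha\preceq g$ is dominated by a convex combination of greedy vectors. Second, for every $\alpha\in\R_+^A$,
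\begin{equation}\label{eq:edmonds}
 \max\{\alpha'(A):\alpha'\le\alpha,\ \alpha'\preceq g\}=\min_{A'\subseteq A}\big(g(A')+\alpha(A\setminus A')\big).
\end{equation}

\paragraph{Submodular functions.} For Theorem~\ref{thm:main} we may assume that the summands vanish on the empty set and on the ground set. To see this, add two elements to $E$ to form $V$. Extend $f$ by $T\mapsto f(T\cap E)$, and then lower its values at $\emptyset$ and $V$ to zero. This preserves submodularity, and $f(S)$ is the value at $S$ together with one new element. From now on the ground set is $V$, and $n=|V|$. Put $\bar S=V\setminus S$ and $\delta(S)=S\times\bar S$.

For such an $f$, disjoint sets $A,B$, and a set $P$ of ordered pairs of distinct elements, define
\[
 h(A,B)=\min_{A\subseteq T\subseteq\bar B}f(T),\qquad
 c(P)=\min\Big\{\sum_k f(T_k):P\subseteq\bigcup_k\delta(T_k)\Big\}.
\]
Both functions are monotone. Also $h(S,\bar S)=f(S)$, and $h$ vanishes if either argument is empty. Taking the union and intersection of two minimizers gives
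\begin{equation}\label{eq:uncross}
 h(A\cup A',B\cap B')+h(A\cap A',B\cup B')\le h(A,B)+h(A',B').
\end{equation}
Thus $h$ is submodular in each argument, and the marginal values in one argument increase with the other argument. Complementing all sets exchanges the two arguments, so every statement about $h$ has a \emph{mirror image}.

Let $\alpha$ be a base of $h(\cdot,B)$ on $A$, and let $\beta$ be a base of $h(A,\cdot)$ on $B$. Applying \eqref{eq:uncross} to $(A,B)$ and $(A\cap T,B\setminus T)$, and using $h(A\cap T,B\setminus T)\le f(T)$, we obtain
\begin{equation}\label{eq:affine}
 h(A,B)\le f(T)+\alpha(A\setminus T)+\beta(B\cap T)\qquad\forall T\subseteq V.
\end{equation}

\paragraph{Measures.} A \emph{measure} $\mu$ assigns a weight $\mu_S\ge0$ to every $S\subseteq V$. Write $\mu[g]=\sum_S\mu_Sg(S)$, and let $\mu[f>u]$ be the total weight of the sets with $f(S)>u$. A \emph{Poisson sample} of $\mu$ is a multiset $J$ that contains $\mathrm{Poisson}(\mu_S)$ copies of each $S$, independently. The sum $\sum_{S\in J}g(S)$ has mean $\mu[g]$ and variance $\mu[g^2]$.

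\paragraph{Information and concentration bounds.} We write $\Ent$ for entropy and $\Inf$ for mutual information; see~\cite{CT}. If $M_1,\dots,M_k$ are independent given $X$, then $\Inf(X;M_1,\dots,M_k)\le\sum_j\Inf(X;M_j)$. Moreover, $\Inf(X;M)$ is at most the expected relative entropy of the law of $M$ given $X$ with respect to any fixed law. If $X$ is a non-negative integer variable with mean $u$, comparison with a geometric law of mean $\pi>0$ gives
\begin{equation}\label{eq:entropy}
 \Ent(X)\le u\log(1+1/\pi)+\pi,\qquad\text{and in particular}\quad \Ent(X)\le2\sqrt u.
\end{equation}
Finally, let $Z$ be a sum of independent non-negative variables, each of which is constant or at most $u$. Splitting the constants into small pieces, the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
 \bbP[Z<\E Z/2]\le\exp(-\E Z/(8u)).
\end{equation}

\section{Constructing a sparsifier}

We show that a sum can be sparsified whenever a short message about a measure $\mu$ lets us estimate most of the numbers $\mu[f_i]$.

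\begin{definition}\label{def:sketch}
Non-negative functions $f_1,\dots,f_m$ with sum $F$ are \emph{$D$-sketchable} if the following holds. Let $\zeta>0$, and let $\mu$ be a random measure with finitely many values whose mean $\nu$ satisfies $\nu[F]\le m/100$. Then there are a randomized message $M$ computed from $\mu$, estimators $\hat f_i(M)$, and a fixed set $\mathcal G$ of at least $0.98m$ indices, such that $\Inf(\mu;M)\le D$ and
\[
 \big|\E[\hat f_i\mid\mu]-\mu[f_i]\big|\le\zeta,\qquad\Var[\hat f_i\mid\mu]\le1
\]
whenever $i\in\mathcal G$ and $\mu[f_i]\le1$. The scheme may depend on the functions and on the law of $\mu$.
\end{definition}

A variance bound of $O(1)$ suffices, since averaging $O(1)$ independent messages changes $D$ by a constant factor. For $\eta>0$, consider the polytope
\[
 \mathcal K_\eta=\Big\{z\in[-1,1]^m:\Big|\sum_iz_if_i(S)\Big|\le\eta F(S)\ \ \forall S\Big\}.
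\]

\begin{lemma}\label{lem:coloring}
If $f_1,\dots,f_m$ are $D$-sketchable, $D\ge1$, and $\eta=10^4\sqrt{D/m}\le1$, then some $z\in\mathcal K_\eta$ has at least $m/200$ coordinates equal to $-1$.
\end{lemma}

\begin{proof}
Suppose not. As $\mathcal K_\eta=-\mathcal K_\eta$, each of its points has fewer than $m/100$ coordinates in $\{\pm1\}$. For $s\in\{\pm1\}^m$, let $z$ maximize $\langle s,z\rangle$ over $\mathcal K_\eta$. Optimal dual multipliers of the upper and lower set constraints form two measures $\lambda^+,\lambda^-$. The optimum is at most $m$, so $\eta\lambda^\pm[F]\le m$. By complementary slackness, $s_i=\lambda^+[f_i]-\lambda^-[f_i]$ whenever $|z_i|<1$.

Let $s$ be uniformly random and put $\mu^\pm=\eta\lambda^\pm/100$, so that $\mu^\pm[F]\le m/100$. Apply Definition~\ref{def:sketch} to each of these random measures with $\zeta=\eta/400$, obtaining sets $\mathcal G^\pm$. For every $s$, all but $0.07m$ indices satisfy
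\[
 i\in\mathcal G^+\cap\mathcal G^-,\qquad\mu^\pm[f_i]\le1,\qquad\mu^+[f_i]-\mu^-[f_i]=\eta s_i/100.
\]
Draw $k=\lceil10^6/\eta^2\rceil$ messages for each measure, independently given $s$. Guess $s_i$ by the sign of the difference of the two averaged estimates. For an index as above, Chebyshev's inequality bounds the error probability by $(2/k)(200/\eta)^2\le0.08$. The average error probability over all indices is therefore at most $0.15$.

The bits $s_i$ are independent. By Fano's inequality and concavity of the binary entropy $H_2$, the messages carry at least $m(\log2-H_2(0.15))>m/4$ information about $s$. But they carry at most $2kD\le0.04m$, a contradiction.
\end{proof}

\begin{algorithm}[ht]
\caption{Sparsification}\label{alg:main}
\begin{algorithmic}[1]
\Require $f_1,\dots,f_N$, $\epsilon\in(0,1)$, $D\ge1$
\State $w\gets\mathbf 1$
\While{$\eta:=10^4\sqrt{D/m}\le\epsilon/2000$, where $m=|\operatorname{supp}w|$}
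 \State Take $z$ from Lemma~\ref{lem:coloring}, applied to the functions $w_if_i$ with $w_i>0$.
 \State $w_i\gets(1+z_i)w_i$ for these indices $i$
\EndWhile
\State \Return $w$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:iterate}
If every positively reweighted subfamily of $f_1,\dots,f_N$ is $D$-sketchable, then the output of Algorithm~\ref{alg:main} satisfies \eqref{eq:sparsifier} and has support of size $O(D/\epsilon^2)$.
\end{lemma}

\begin{proof}
The size bound is the stopping condition. Each round multiplies $m$ by at most $199/200$, so the values of $\eta$ used sum to at most $400\cdot\epsilon/2000=\epsilon/5$. Each round multiplies every value of the weighted sum by a factor in $[1-\eta,1+\eta]$. Hence $(1-\epsilon/5)F\le F'\le e^{\epsilon/5}F$, which implies \eqref{eq:sparsifier}.
\end{proof}

\paragraph{Monotone subadditive functions.} Here the message consists of unions of sampled sets. The next lemma and Lemma~\ref{lem:iterate} prove Theorem~\ref{thm:subadd}.

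\begin{lemma}\label{lem:subadd}
Monotone subadditive functions that vanish at $\emptyset$ are $O(n)$-sketchable.
\end{lemma}

\begin{proof}
Let $\mathcal G=\{i:\nu[f_i]\le1\}$ and $\bar\mu=(\mu+\nu)/2$. Since $\nu$ is known, it suffices to estimate $\bar\mu[f]$ when $\bar\mu[f]\le1$. For each level $t$ in a long finite interval, send four independent sets $R_1,\dots,R_4$, each the union of a Poisson sample of $t\bar\mu$. With $x_a=\nu[a\in S]$, we have $\bbP[a\in R_1]\le tx_a$ and $\bbP[a\notin R_1]\le e^{-tx_a/2}$. By \eqref{eq:entropy}, each element contributes $O(1)$ entropy over all levels. So the message has entropy $O(n)$.

Now fix $\mu$. Put $f^t=(f-2t)_+$ and $\varphi(t)=\E f^t(R_1)/t$. Then $\varphi(t)\to\bar\mu[f]$ as $t\to0$, and $\varphi(t)=0$ for large $t$. Our estimator is $\sum_tX_t/(4t)$, where
\[
 X_t=f^{4t}(R_1\cup\dots\cup R_4)-\sum_{j<k}f^{2t}(R_j\cup R_k)+2\sum_jf^t(R_j).
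\]
The means $\E X_t/(4t)=2\varphi(t)-3\varphi(2t)+\varphi(4t)$ telescope, so the bias tends to zero as the interval grows.

If all $f(R_j)\le2t$, then $X_t=0$. In general $|X_t|=O(t+v)$, where $v$ is the third largest of the $f(R_j)$. Indeed, replacing the two sets of smallest value by $\emptyset$ and dropping the thresholds changes each term by $O(t+v)$, and the resulting expression is zero.

For $k\ge1$ and $u=2^kt$, let $p_{t,k}=\bbP[f(R_1)>u]$. The value $f(R_1)$ is at most the sum of $f$ over the sample, which has mean at most $t$. So $p_{t,k}\le2^{-k}$. A union bound for the sets of value above $u$ and Chebyshev's inequality for the others give $p_{t,k}\le4\cdot2^{-k}\bar\mu[\min\{u,f^2/u\}]$. By \eqref{eq:dyadic}, $\sum_tp_{t,k}\le16\cdot2^{-k}$. The variance of the estimator is therefore at most
\[
 \sum_t\E X_t^2/t^2=O\Big(\sum_t\Big(p_{t,1}+\sum_{k\ge1}4^kp_{t,k}^3\Big)\Big)=O\Big(\sum_{t,k}p_{t,k}\Big)=O(1).\qedhere
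\]
\end{proof}

\section{Constructing a sparsifier without monotonicity}

By Lemma~\ref{lem:iterate}, Theorem~\ref{thm:main} follows from the next result. Throughout, set
\[
 \ell=200+\lceil\log n\rceil,\qquad\gamma=\ell^{-150}.
\]

\begin{theorem}\label{thm:sketch}
Non-negative submodular functions $f_1,\dots,f_m$ that vanish at $\emptyset$ and $V$ are $O(n^2\log^2\ell)$-sketchable.
\end{theorem}

Naming an element costs $\log n$, so we can afford to name only a $1/\ell$ fraction of the relevant elements of each sampled set $S$. We add two cheaper kinds of data: a noisy superset of the relevant elements, and a pool of marked pairs shared by many sets. If the value $f(S)$ is spread over many elements, the named elements reveal that $S$ matters to $f$, and the cheaper data recover the value. Otherwise, the marked pairs alone suffice. The claims in this section are proved in Section~\ref{sec:missing}.

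\subsection{The message}

Fix $\mu$ and $\nu$ as in Definition~\ref{def:sketch}. All sets $S$ below lie in the support of $\nu$. The \emph{frequency} of a pair $p$ is $x(p)=\nu[p\in\delta(S)]$. The \emph{degree} $d_S(v)$ of $v\in V$ is the sum of $1/x(p)$ over the pairs $p\in\delta(S)$ that contain $v$. Exchanging the order of summation gives
\begin{equation}\label{eq:degrees}
 \sum_S\nu_S\sum_{v}d_S(v)\le2n^2.
\end{equation}
At level $t$, an element is \emph{active} for $S$ if $d_S(v)\ge t$. An active element is \emph{heavy} if $d_S(v)\ge\ell t$, and \emph{light} otherwise. A pair is \emph{rare} if $tx(p)\le\ell^{11}$.

We next choose where noise may be added. Let $R$ contain each element of $V$ independently with probability $\gamma$. Let $h_i$ be the function $h$ of $f_i$, and put
\[
 H=\sum_ih_i,\qquad\tilde H(L,B)=\E H(L\cap R,B),\qquad\tau=\frac{tm}{n^2\ell^{52}}.
\]
For $b\in V$, let $L_b$ be a minimizer of $\tilde H(L,b)-\tau|L|$ over $L\subseteq V\setminus b$, of largest cardinality. Define $L'_a$ as its mirror image. These sets depend on $t$.

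\begin{algorithm}[ht]
\caption{The encoding $\Enc_t(J)$ of a multiset $J$ (all random choices are independent)}\label{alg:enc}
\begin{algorithmic}[1]
\For{each member $S$ of $J$}
 \State Let $A$ and $B$ be the active elements in $S$ and in $\bar S$, respectively.
 \State Form $A^*\subseteq A$, $B^*\subseteq B$: keep all heavy elements, and each light one with probability $1/\ell$.
 \State Mark each rare pair $p\in\delta(S)$ with probability $\rho(p)=\min\{1,1/(tx(p))\}$.
 \If{$A^*$ and $B^*$ are both non-empty}
  \State Draw fresh copies $R,R'$ of the random set above.
  \State $\hat A\gets A\cup\big(R\cap\bigcap_{b\in B^*}L_b\big)$ and $\hat B\gets B\cup\big(R'\cap\bigcap_{a\in A^*}L'_a\big)$
  \State Create the \emph{record} $(A^*,B^*,\hat A,\hat B)$.
 \EndIf
\EndFor
\State \Return the records in random order, and the set $P$ of all pairs marked at least once.
\end{algorithmic}
\end{algorithm}

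The effect of the noise on $f_i$ is measured by
\[
 \Xi_{i,t}=\sum_{b\in V}h_i(R\cap L_b,b)+\sum_{a\in V}h_i(a,R'\cap L'_a).
\]
The next claim says that the noise is harmless, and that $\hat A$ is cheap to describe even where noise is forbidden.

\begin{claim}\label{cl:padding}
\emph{(a)} All but $m/100$ indices $i$ satisfy $\E\Xi_{i,t}\le t\ell^{-50}$ at every level.

\emph{(b)} To each record one can attach sets $Q,Q'\subseteq V$ such that $\hat A$ is determined by $t$, $B^*$, $Q$, $Q'$ and $A\cup R$. Taking $Q=Q'=\emptyset$ when $S$ creates no record, they satisfy
\[
 \sum_tt\sum_S\nu_S\,\E(|Q|+|Q'|)=O(n^2/\ell).
\]
\end{claim}

Let $J_t$ be a Poisson sample of $\gamma t\mu$. Averaged over $\mu$, it contains $\gamma t\nu_S$ copies of $S$ in expectation.

\begin{lemma}\label{lem:info}
$\sum_t\Inf(J_t;\Enc_t(J_t))=O(\gamma n^2\log^2\ell)$.
\end{lemma}

\begin{proof}
Give each record a \emph{header} and a \emph{body}. The header lists $A^*,B^*,Q,Q'$ and the mirror images of $Q,Q'$. The body is $(A\cup R,B\cup R')$. Write all headers as one string $\sigma$, using the elements of $V$ and a separator. The encoding is determined by $P$, $\sigma$ and the bodies. If $r$ is the number of records, the chain rule bounds the information by
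\[
 \Ent(P)+\Inf(J_t;\text{bodies}\mid r)+\Ent(\sigma).
\]

\emph{Marks.} Only rare pairs are marked, and $\bbP[p\in P]\le\gamma\min\{1,tx(p)\}$. Fix $p$. There are $O(\log\ell)$ levels with $\gamma\le tx(p)\le\ell^{11}$, and each contributes $O(\gamma\log\ell)$ by \eqref{eq:entropy} with $\pi=\gamma$. The lower levels contribute at most $\sum2\sqrt{\gamma tx(p)}=O(\gamma)$. The total over all pairs is $O(\gamma n^2\log^2\ell)$.

\emph{Bodies.} The relative entropy of $A\cup R$ with respect to $R$ is $|A|\log(1/\gamma)$. Given $J_t$ and the ordered list of sets that created records, the bodies are independent. So the second term is at most $\gamma t\sum_S\nu_S(|A|+|B|)\log(1/\gamma)$. By \eqref{eq:dyadic} and \eqref{eq:degrees}, this sums to $O(\gamma n^2\log\ell)$.

\emph{Headers.} Let $u_t$ be the expected length of $\sigma$. By \eqref{eq:dyadic}, each $S$ satisfies $\sum_tt\,\E(|A^*|+|B^*|)\le(4/\ell)\sum_vd_S(v)$. Every header lists at least one element, so separators cost a constant factor. With \eqref{eq:degrees} and Claim~\ref{cl:padding}(b), this gives $\sum_tu_t=O(\gamma n^2/\ell)$. Now $\Ent(\sigma)\le u_t\log(n+1)+\Ent(|\sigma|)$, and the first terms sum to $O(\gamma n^2)$.

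There are $O(n^2\ell)$ levels at which some pair has $\gamma/n\le tx(p)\le n$. At these levels, \eqref{eq:entropy} with $\pi=\gamma/\ell$ bounds the sum of $\Ent(|\sigma|)$ by $O(\gamma n^2)$. For the other levels, note that if $S$ has an active element, then some $p\in\delta(S)$ has $tx(p)\le n$. Hence at such a level
\[
 u_t\le O(\gamma n)\sum_{p:\,tx(p)<\gamma/n}tx(p).
\]
By subadditivity of the square root, the terms $\Ent(|\sigma|)\le2\sqrt{u_t}$ of these levels sum to $O(\sqrt{\gamma n}\cdot n^2\sqrt{\gamma/n})=O(\gamma n^2)$.
\end{proof}

\subsection{Recovering the value of one set}

Let $\mathcal G$ consist of the indices that satisfy Claim~\ref{cl:padding}(a) and $\nu[f_i]\le1$. Then $|\mathcal G|\ge0.98m$. Fix $i\in\mathcal G$ and drop it from the notation. For $C\subseteq V$, put $g_C=\sum_{b\in C}h(\cdot,b)$, so that $h(\cdot,C)\le g_C$. The next claim distributes a vector on elements over pairs.

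\begin{claim}\label{cl:flow}
Let $A,C$ be disjoint and let $\alpha\preceq g_C$ on $A$. There is a non-negative matrix $Y$, supported on $A\times C$ and with row sums $\alpha$, such that:
\begin{itemize}
\item[(a)] $\sum_{a\in A'}Y(a,b)\le h(A',b)$ for all $A'\subseteq A$ and $b\in C$;
\item[(b)] the numbers $y(a)=\max_bY(a,b)x(a,b)$ sum to at most $1$;
\item[(c)] $Y(P')\le k\,c(P')$ for every set $P'$ of pairs with at most $k$ pairs in each row.
\end{itemize}
\end{claim}

Suppose that all elements of $A'\subseteq S$ have degree at most $\theta$. Applying the claim to a base of $h(\cdot,\bar S)$ on $A'$ gives $h(A',\bar S)\le\sum_ay(a)d_S(a)\le\theta$. Combine this with its mirror image and the subadditivity of $h$ in each argument. For the sets in Algorithm~\ref{alg:enc} we get
\begin{equation}\label{eq:peel}
 f(S)\le h(A,B)+2t,\qquad h(A^*,B^*)\le f(S)\le h(A^*,B^*)+2\ell t.
\end{equation}
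Call a member $S$ of $J$, and its record, \emph{visible} if $h(A^*,B^*)\ge t/\ell^3$. A set without a record is invisible. By \eqref{eq:peel}, an invisible set has $f(S)\le3\ell t$.

\begin{algorithm}[ht]
\caption{Decoding $\Enc_t(J)$ for the function $f$}\label{alg:dec}
\begin{algorithmic}[1]
\State Let $\Pi(T)=f(T)+\ell^{24}c(P\setminus\delta(T))$.
\State Let $v$ be the sum of $h(A^*,B^*)$ over the visible records.
\If{no record is visible}
 \State $\Phi\gets\min_{T\subseteq V}\Pi(T)$
\ElsIf{exactly one record $(A^*,B^*,\hat A,\hat B)$ is visible}
 \State $\displaystyle\Phi'\gets\min_{A^*\subseteq T\subseteq V\setminus B^*}\Big(\Pi(T)+2\ell\sum_{b\in B^*}h(\hat A\setminus T,b)+2\ell\sum_{a\in A^*}h(a,\hat B\cap T)\Big)$
 \State $\Phi\gets\min\{\Phi',\,v+2\ell t\}$
\Else
 \State $\Phi\gets v$
\EndIf
\State \Return $\Psi_t(J)=(\Phi-t)_+$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:one}
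Let $J$ consist of a set $S$ and any number of sets of value less than $t/\ell^3$. Then $\E(f(S)-\Phi)_+^2=O(t^2)$.
\end{lemma}

\begin{proof}
Only $S$ can be visible. Let $A,B$ be its active sets, and fix bases $\alpha,\beta$ as in \eqref{eq:affine}. By \eqref{eq:peel}, every $T$ satisfies
\begin{equation}\label{eq:goal}
 f(S)\le2t+f(T)+\alpha(A\setminus T)+\beta(B\cap T).
\end{equation}
We show that the penalties in Algorithm~\ref{alg:dec} pay for the last two terms.

Fix $C\subseteq B$ and $\omega\preceq g_C$ on $A$, and take $Y,y$ from Claim~\ref{cl:flow} for $\omega$. For $a\in A$, define
\[
 Z(a)=\sum_{b:\,S\text{ marks }(a,b)}\frac{Y(a,b)}{\rho(a,b)}+\sum_{b\in B^*:\,(a,b)\text{ not rare}}\frac{Y(a,b)}{\bbP[b\in B^*]}.
\]
This is a sum of independent terms, one for each $b\in C$, and its mean is $\omega(a)$. A term of the first kind is constant or at most $ty(a)$. A term of the second kind is at most $ty(a)/\ell^{10}$. By \eqref{eq:chernoff}, the $L_2$ norm of $(\omega(a)-2Z(a))_+$ is at most $\omega(a)e^{-\omega(a)/(16ty(a))}\le6ty(a)$; rows with $y(a)=0$ vanish. Let $\Delta_\omega=\sum_a(\omega(a)-2Z(a))_+$. The triangle inequality and Claim~\ref{cl:flow}(b) give
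\begin{equation}\label{eq:evidence}
 \E\Delta_\omega^2\le36t^2,\qquad\omega(A\setminus T)\le\Delta_\omega+2Z(A\setminus T)\quad\forall T.
\end{equation}
Note also that $1/\rho\le\ell^{11}$ on rare pairs, and that a marked pair $(a,b)$ with $a\notin T$ lies in $P\setminus\delta(T)$.

\emph{The event that $S$ is visible.} Use $\omega=\alpha$ and $C=B$. If $T\supseteq A^*$, then every $a\in A\setminus T$ is light, so it lies in at most $\ell^{12}$ rare pairs of $\delta(S)$. Thus \eqref{eq:evidence} and Claim~\ref{cl:flow}(a),(c) give
\[
 \alpha(A\setminus T)\le\Delta_\alpha+2\ell^{23}c(P\setminus\delta(T))+2\ell\sum_{b\in B^*}h(\hat A\setminus T,b).
\]
Substituting this and its mirror image into \eqref{eq:goal} gives $f(S)\le\Phi'+2t+\Delta_\alpha+\Delta_\beta$. Also $f(S)\le v+2\ell t$ by \eqref{eq:peel}. So this event contributes $O(t^2)$ to the expectation.

\emph{The event that $S$ is invisible.} On this event $f(S)\le3\ell t$. If its probability is at most $\ell^{-2}$, it contributes at most $9t^2$. Otherwise a few elements of $B$ support almost all of $\alpha$.

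\begin{claim}\label{cl:core}
If $S$ is invisible with probability more than $\ell^{-2}$, then there are $C\subseteq B$ and $\alpha'\le\alpha$ with $|C|\le\ell^{10}$, $\alpha'\preceq2g_C$ and $\alpha'(A)\ge\alpha(A)-2t$.
\end{claim}

Use \eqref{eq:evidence} with this $C$ and $\omega=\alpha'/2$. Each row has at most $\ell^{10}$ terms, so the terms of the second kind sum to at most $t\sum_ay(a)\le t$. Applying Claim~\ref{cl:flow}(c) to the others, we find for every $T$ that
\[
 \alpha(A\setminus T)\le6t+2\Delta_\omega+4\ell^{21}c(P\setminus\delta(T)).
\]
Together with its mirror image and \eqref{eq:goal}, this again bounds $f(S)-\Phi$ by a variable with second moment $O(t^2)$.
\end{proof}

\subsection{The estimator}

We now condition on a value of $\mu$ with $\mu[f]\le1$. Define the decoding error
\[
 e_t=\Psi_t(J_t)-\sum_{S\in J_t}(f(S)-t)_+.
\]

\begin{lemma}\label{lem:error}
$\sum_t\E e_t^2/(\gamma t^2)=O(1)$.
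\end{lemma}

\begin{proof}
Call $S$ \emph{large} if $f(S)\ge t\ell^{-48}$, and \emph{small} otherwise. Small sets are invisible. The number $K$ of large members of $J_t$ is Poisson with mean $k_t=\gamma t\mu[f\ge t\ell^{-48}]$. By \eqref{eq:dyadic},
\begin{equation}\label{eq:kt}
 \sum_tk_t\le2\gamma\ell^{48}\le1.
\end{equation}
Let $\Sigma$ be the sum of $f$ over the small members, and put $W=(\ell^{24}\Sigma-t/2)_+$. These variables are independent of the large members. Since $\ell^{24}\E\Sigma\le t/2$, we have $\E W^2\le\ell^{48}\Var\Sigma$. Therefore \eqref{eq:dyadic} gives
\begin{equation}\label{eq:W}
 \sum_t\frac{\E W^2}{\gamma t^2}\le\ell^{48}\sum_S\mu_S\sum_{t>\ell^{48}f(S)}\frac{f(S)^2}{t}\le2.
\end{equation}

\emph{Case $K=0$.} The choice $T=\emptyset$ gives $\Phi\le\ell^{24}\Sigma$. So $0\le e_t\le W$, and \eqref{eq:W} applies.

\emph{Case $K=1$.} Let $S$ be the large set, and let $\Xi$ be the noise of its record, or zero if it has none. The small members cover $P\setminus\delta(S)$, and $\hat A\setminus S\subseteq R\cap L_b$ for each $b\in B^*$. The choice $T=S$ and the cap $v+2\ell t$ thus give
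\[
 \Phi\le f(S)+t/2+W+2\ell\min\{t,\Xi\}.
\]
By Claim~\ref{cl:padding}(a), the last term has second moment at most $4\ell^2t\,\E\Xi\le4t^2\ell^{-48}$. If $f(S)\le t/2$, then $0\le e_t\le W+2\ell\min\{t,\Xi\}$. Otherwise we use $|e_t|\le|\Phi-f(S)|$ and Lemma~\ref{lem:one}. The probability that $S$ is the only large member is at most $\gamma t\mu_S$, so
\[
 \E[e_t^2;K=1]=O\big(k_t\E W^2+k_tt^2\ell^{-48}+\gamma t^3\mu[f>t/2]\big).
\]
After division by $\gamma t^2$, these terms sum to $O(1)$ by \eqref{eq:W}, \eqref{eq:kt} and \eqref{eq:dyadic}.

\emph{Case $K\ge2$.} By \eqref{eq:peel}, the sum $\sum_{S\in J_t}(f(S)-t)_+$ is within $3\ell tK$ of $v$. In each branch of Algorithm~\ref{alg:dec} we have $v\le\Phi\le v+\ell^{24}(\Sigma+3\ell tK)$; in the first branch, take $T=\emptyset$. Hence $|e_t|\le W+O(\ell^{25}tK)$. Also $\E[K^2;K\ge2]\le2\E[K(K-1)]=2k_t^2$. Apart from \eqref{eq:W}, this case therefore contributes $O(\ell^{50}\sum_tk_t^2/\gamma)=O(\gamma\ell^{146})=O(1)$.
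\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
For each level $t\in[t_0,t_1]$, repeat the following experiment $1/\gamma$ times, independently given $\mu$. Draw independent Poisson samples $J,J'$ of $\gamma t\mu$. Using independent coins, send $\Enc_t(J)$, $\Enc_t(J')$ and $\Enc_{2t}(J\uplus J')$.

The multiset union $J\uplus J'$ is distributed as $J_{2t}$, and the three encodings are independent given $(J,J')$. So the whole message carries at most $(3/\gamma)\sum_t\Inf(J_t;\Enc_t(J_t))$ information about $\mu$. By Lemma~\ref{lem:info}, this is $O(n^2\log^2\ell)$.

The estimator $\hat f$ is the sum over all experiments of $X_t/(2t)$, where
\[
 X_t=\Psi_t(J)+\Psi_t(J')-\Psi_{2t}(J\uplus J').
\]
Fix $\mu$ with $\mu[f]\le1$, and put $\varphi(t)=\E\Psi_t(J_t)/(\gamma t)=\mu[(f-t)_+]+\E e_t/(\gamma t)$. The mean of $\hat f$ telescopes to $\varphi(t_0)-\varphi(2t_1)$. The series in Lemma~\ref{lem:error} converges, so $\E e_t/(\gamma t)\to0$ as $t\to0$ and as $t\to\infty$. Hence the mean tends to $\mu[f]$ as $t_0\to0$ and $t_1\to\infty$. There are finitely many pairs $(\mu,i)$, so one interval makes all biases at most $\zeta$.

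Finally, $X_t$ is a signed sum of three decoding errors and of
\[
 \sum_{S\in J\uplus J'}\big((f(S)-t)_+-(f(S)-2t)_+\big),
\]
whose variance is at most $2\gamma t^3\mu[f>t]$. By Lemma~\ref{lem:error} and \eqref{eq:dyadic}, $\Var\hat f=\sum_t\Var X_t/(4\gamma t^2)=O(1)$.
\end{proof}

\section{Applications}

\paragraph{Continuous extensions.} As noted in~\cite{RY}, a sparsifier also preserves the Lov\'asz extension on $[0,1]^n$, because its values are non-negative combinations of values on sets. The same holds for the multilinear extension. Theorem~\ref{thm:main} thus applies to both.

\paragraph{Sums of asymmetric polytopes.} Let $f_i\ge0$ be submodular with $f_i(\emptyset)=f_i(V)=0$. The base polytope $\mathcal B_i=\{z:z(V)=0,\ z(S)\le f_i(S)\ \forall S\}$ contains the origin, possibly on its boundary. Adding submodular functions adds their base polytopes in the Minkowski sense. So the weights of Theorem~\ref{thm:main} satisfy
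\[
 (1-\epsilon)\sum_iw_i\mathcal B_i\subseteq\sum_i\mathcal B_i\subseteq(1+\epsilon)\sum_iw_i\mathcal B_i.
\]
This is an analogue of the theorem of~\cite{Basu} for a class of bodies without central symmetry.

\section*{Conclusion}

For $n^{-1/2}\le\epsilon\le1/72$, the worst-case size of a submodular sparsifier lies between $\Omega(n^2/\epsilon^2)$ and $O(n^2(\log\log n)^2/\epsilon^2)$. The dominant loss comes from the marks in Lemma~\ref{lem:info}: each pair matters at $O(\log\log n)$ levels and costs $O(\log\log n)$ at each. It remains open to remove this loss, and to beat $O(n^2\log n/\epsilon^2)$ in polynomial time.

\section{Missing proofs}\label{sec:missing}

\subsection{Proof of Claim~\ref{cl:padding}}

\begin{proof}
(a) Fix $b$, write $L^t$ for the set $L_b$ at level $t$, and put $q_t=\tilde H(L^t,b)/\tau$. Comparing $L^t$ with $\emptyset$ and with $L^{t/2}$ gives
\[
 q_t\le|L^t|,\qquad q_t\le q_{t/2}/2+|L^t|-|L^{t/2}|.
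\]
Sum over a finite interval of levels, using the first inequality at the lowest level and the second at the others. This gives $\sum_tq_t\le2n$. Summing over $b$ and adding the mirror image, we get $\sum_i\sum_t\E\Xi_{i,t}/t\le4m\ell^{-52}$. So at most $4m/\ell^2\le m/100$ indices violate the bound.

(b) Fix $S$, $t$ and $B^*\ne\emptyset$, and put $L=\bigcap_{b\in B^*}L_b$. We first show that
\begin{equation}\label{eq:dense}
 \tilde H(\Gamma,B^*)\ge\tau|\Gamma|\qquad\forall\,\Gamma\subseteq V\setminus(B^*\cup L).
\end{equation}
The function $\chi(X,X')=\tilde H(X,X')-\tau|X|$ satisfies \eqref{eq:uncross}. Let $X$ minimize $\chi(\cdot,B^*)$ over the subsets of $\Gamma$. For each $b\in B^*$,
\[
 \chi(X\cup L_b,b)+\chi(X\cap L_b,B^*)\le\chi(L_b,b)+\chi(X,B^*).
\]
The choice of $X$ gives $\chi(X\cup L_b,b)\le\chi(L_b,b)$, and the choice of $L_b$ then gives $X\subseteq L_b$. Hence $X\subseteq\Gamma\cap L=\emptyset$, which proves \eqref{eq:dense}.

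Build $Q\subseteq A$ by adding elements for as long as one of them increases $H(Q,B^*)$ by more than $\tau/(2\gamma)$. Since $H(A,B^*)\le F(S)$, we have $|Q|\le2\gamma F(S)/\tau$. Define
\[
 \Gamma=\{a\notin B^*\cup L:\ H(Q\cup a,B^*)-H(Q,B^*)\le\tau/(2\gamma)\}.
\]
This set is determined by $t,B^*,Q$, and it contains $A\setminus L$. By \eqref{eq:dense} and submodularity,
\[
 \tau|\Gamma|\le\tilde H(\Gamma,B^*)\le H(Q,B^*)+\gamma|\Gamma|\frac{\tau}{2\gamma}\le F(S)+\frac{\tau|\Gamma|}2.
\]
So $|\Gamma|\le2F(S)/\tau$. Let $Q'=(R\cap\Gamma)\setminus A$. Then $\hat A=\big((A\cup R)\cap(L\cup\Gamma)\big)\setminus Q'$, as required.

The number $\kappa=tF(S)/\tau=F(S)n^2\ell^{52}/m$ does not depend on $t$. We have $t\,\E(|Q|+|Q'|)\le\min\{2nt,4\gamma\kappa\}$, and both sets are empty when $t>2\kappa$. The levels $t\le\gamma\kappa/n$ contribute at most $4\gamma\kappa$ in total, and there are $O(\ell)$ further levels up to $2\kappa$. The sum over $t$ is therefore $O(\gamma\ell\kappa)$. As $\nu[F]\le m$, summing against $\nu$ gives $O(\gamma\ell^{53}n^2)=O(n^2/\ell)$.
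\end{proof}

\subsection{Proof of Claim~\ref{cl:flow}}

\begin{proof}
We construct $Y$ with row sums $\alpha$ such that
\begin{equation}\label{eq:flow}
 \sum_{a\in T}\max_{b\notin T}Y(a,b)\le f(T)\qquad\forall T\subseteq V,
\end{equation}
where an empty maximum is zero. This condition is preserved by taking convex combinations and by scaling rows down. So we may assume that $\alpha$ is a greedy vector of $g_C$. For the same ordering of $A$, put $Y(a,b)=h(A_{\le a},b)-h(A_{<a},b)$. The row sums are $\alpha$. If $a\in A\cap T$ and $b\in C\setminus T$, then \eqref{eq:uncross} gives
\[
 Y(a,b)\le h(A_{\le a}\cap T,\bar T)-h(A_{<a}\cap T,\bar T).
\]
The right-hand sides sum to $h(A\cap T,\bar T)\le f(T)$, proving \eqref{eq:flow}.

For (a), apply \eqref{eq:flow} to a set $T$ attaining $h(A',b)$. For (b), let $b_a$ attain the maximum in $y(a)$. By \eqref{eq:flow}, the entries $Y(a,b_a)$ with $(a,b_a)\in\delta(T)$ sum to at most $f(T)$. Multiplying by $\nu_T$ and summing over $T$ gives $\sum_ay(a)\le\nu[f]\le1$. For (c), note that $Y(P'\cap\delta(T))\le kf(T)$, and sum over an optimal cover of $P'$.
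\end{proof}

\subsection{Proof of Claim~\ref{cl:core}}

\begin{proof}
Since $S$ can be invisible, $\alpha(A)\le f(S)\le3\ell t$. Put $\xi=t/\ell^3$. Let $A_1$ consist of the light elements $a\in A$ with $\alpha(a)>\xi$, and let $A_0=A\setminus A_1$. Then $|A_1|\le3\ell^4$. We treat the two parts separately.

Let $C_1$ be the set of $b\in B$ with $tx(a,b)\le3\ell^4$ for some $a\in A_1$. A light element has at most $3\ell^5$ such partners, so $|C_1|\le9\ell^9$. For $a\in A_1$, let $z$ be a base of $h(a,\cdot)$ on $B\setminus C_1$. The mirror image of Claim~\ref{cl:flow}(b) gives $\sum_bz(b)x(a,b)\le1$, so $h(a,B\setminus C_1)\le t/(3\ell^4)$. Consequently, every $A'\subseteq A_1$ satisfies
\[
 \alpha(A')\le h(A',B)\le h(A',C_1)+t.
\]
By \eqref{eq:edmonds}, there is $\alpha_1\le\alpha$ on $A_1$ with $\alpha_1\preceq h(\cdot,C_1)$ and $\alpha_1(A_1)\ge\alpha(A_1)-t$.

For the other part, define for $B'\subseteq B$
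\[
 \psi(B')=\min_{A'\subseteq A_0}\big(h(A',B')+\alpha(A_0\setminus A')\big).
\]
This function is monotone, with $\psi(\emptyset)=0$ and $\psi(B)=\alpha(A_0)$. Applying \eqref{eq:uncross} to two minimizers shows that it is submodular. Build $C_0\subseteq B$ by adding elements for as long as one of them increases $\psi$ by more than $\xi$. Then $|C_0|\le3\ell^4$.

Suppose that $\psi(C_0)<\alpha(A_0)-t$. Let $z$ be a base of $B'\mapsto\psi(B'\cup C_0)-\psi(C_0)$. Its entries are at most $\xi$, they sum to more than $t$, and $\psi(B^*)\ge z(B^*)$. By \eqref{eq:chernoff}, we have $\psi(B^*)\ge t/(2\ell)$ except with probability $e^{-\ell^2/8}$.

Condition on such a $B^*$. By \eqref{eq:edmonds}, there is $\omega\le\alpha$ on $A_0$ with $\omega\preceq h(\cdot,B^*)$ and $\omega(A_0)\ge t/(2\ell)$. The sum $\omega(A^*\cap A_0)$ has mean at least $t/(2\ell^2)$. Its heavy terms are constant and its light terms are at most $\xi$. By \eqref{eq:chernoff} again, except with probability $e^{-\ell/16}$,
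\[
 h(A^*,B^*)\ge\omega(A^*\cap A_0)\ge t/(4\ell^2)\ge t/\ell^3.
\]
As $\ell\ge200$, the set $S$ is invisible with probability at most $2e^{-\ell/16}\le\ell^{-2}$, a contradiction.

Hence $\psi(C_0)\ge\alpha(A_0)-t$. By \eqref{eq:edmonds}, there is $\alpha_0\le\alpha$ on $A_0$ with $\alpha_0\preceq h(\cdot,C_0)$ and $\alpha_0(A_0)\ge\alpha(A_0)-t$. Take $C=C_0\cup C_1$ and $\alpha'=\alpha_0+\alpha_1$.
\end{proof}

\subsection{Proof of Remark~\ref{rem:tight}}\label{sec:lower}

\begin{proof}
We use the familiar fact that dense graphs on about $\epsilon^{-2}$ vertices cannot be sparsified (compare~\cite{ACK}), once for each of $n/2$ head vertices. Let $k=\lfloor(72\epsilon)^{-2}\rfloor$. Choose disjoint sets $W,U_j,U'_j\subseteq E$ with $|W|=\lfloor n/2\rfloor$ and $|U_j|=|U'_j|=k$, for $1\le j\le\lfloor n/(4k)\rfloor$. For every $j$, every $(u,v)\in U_j\times U'_j$ and every $b\in W$, include the directed hyperedge cut function
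\[
 f_{uvb}(S)=\mathbf 1[\,S\cap\{u,v\}\ne\emptyset\text{ and }b\notin S\,].
\]
A sparsifier $w$ satisfies $|F'-F|\le2\epsilon F$. Fix $j$ and $b$, and put $M_{uv}=w_{uvb}-1$. For $X\subseteq U_j$ and $X'\subseteq U'_j$, evaluate $F'-F$ at the unions of $W\setminus b$ with $X$, with $X'$, and with $X\cup X'$. On each of these sets $F\le k^2$, so inclusion--exclusion gives $|M(X\times X')|\le6\epsilon k^2$. Thus $s^\top Ms'\le24\epsilon k^2$ for all sign vectors $s,s'$.

Let $z_u$ be the number of zero weights in row $u$, and suppose that $\sum_uz_u\ge k^2/2$. Choose $s'$ at random and $s$ optimally. Khintchine's inequality gives a choice with
\[
 s^\top Ms'\ge\sum_u\sqrt{z_u/2}\ge\sum_u\frac{z_u}{\sqrt{2k}}>\frac{k^{3/2}}3\ge24\epsilon k^2,
\]
a contradiction. So each pair $(j,b)$ keeps at least $k^2/2$ summands, for a total of $\Omega(n^2k)=\Omega(n^2/\epsilon^2)$. Omitting $W$ and the condition $b\notin S$ gives monotone submodular summands and the bound $\Omega(n/\epsilon^2)$.
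\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACK} A.~Andoni, J.~Chen, R.~Krauthgamer, B.~Qin, D.~Woodruff and Q.~Zhang. On sketching quadratic forms. ITCS, 2016.
\bibitem{Bao} Z.~Bao, D.~Cai, X.~Chen, Y.~He and C.~Zhang. Nearly optimal submodular sparsification, with and without cardinality constraints. arXiv:2606.20777, 2026.
\bibitem{Basu} A.~Basu, J.~Brakensiek, Y.~Chen, A.~Putterman, V.~Reis and Z.~Zhang. Optimal sparsifiers for Minkowski sums and sums of seminorms. ECCC TR26-132, 2026.
\bibitem{BSS} J.~Batson, D.~Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{BK} A.~Bencz\'ur and D.~Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC, 1996.
\bibitem{Bloom} B.~Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Commun. ACM} 13, 1970.
\bibitem{CT} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}, 2nd edition. Wiley, 2006.
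\bibitem{Edm} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem{ES} R.~Eldan and M.~Singh. Efficient algorithms for discrepancy minimization in convex sets. \emph{Random Structures Algorithms} 53, 2018.
\bibitem{Giles} M.~Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 2008.
\bibitem{JLLS} A.~Jambulapati, J.~Lee, Y.~Liu and A.~Sidford. Sparsifying sums of norms. FOCS, 2023.
\bibitem{KK} Y.~Kenneth and R.~Krauthgamer. Cut sparsification and succinct representation of submodular hypergraphs. ICALP, 2024.
\bibitem{KPS} S.~Khanna, A.~Putterman and M.~Sudan. Almost-tight bounds on preserving cuts in classes of submodular hypergraphs. ICALP, 2024.
\bibitem{KW} D.~Kleitman and K.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{OST} K.~Oko, S.~Sakaue and S.~Tanigawa. Nearly tight spectral sparsification of directed hypergraphs. ICALP, 2023.
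\bibitem{RY} A.~Rafiey and Y.~Yoshida. Sparsification of decomposable submodular functions. AAAI, 2022. arXiv:2201.07289.
\bibitem{Raz} A.~Razborov. Applications of matrix methods to the theory of lower bounds in computational complexity. \emph{Combinatorica} 10, 1990.
\bibitem{RR} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.
\end{thebibliography}

\end{document}
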